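\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pind}{pind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\py}{\mathrm{py}}
\newcommand{\ox}{\otimes}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title{Cones of hermitian squares and Becher's conjecture on the pythagorean index}
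\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove Becher's conjecture that totally positive field extensions preserve the pythagorean
index of central simple algebras of exponent two. The index can drop from $2^r$ to $2^s$ whenever
$s\le r\le 2s-1$, even in an extension that keeps all proper cones of hermitian squares proper. It
can drop from $8$ to $4$ in an extension of degree $6$. We also prove that the conjecture is true
for algebras of pythagorean index at most $4$.
\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of Prestel \cite[Theorem~2.9]{Prestel}, a quadratic form over a formally real field is
weakly isotropic if and only if it is indefinite at every semiordering. Becher \cite{Becher} studied
the extensions $K/F$ to which every semiordering of $F$ extends, and called them \emph{totally
positive}. He also considered the \emph{pythagorean index} $\pind(A)$ of a central simple
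$F$-algebra $A$, which is its index over the pythagorean closure of $F$. He conjectured
\cite[Conjecture~4.1]{Becher} that
\begin{equation}\label{conj}
\pind(A\ox_F K)=\pind(A)
\end{equation}
whenever $K/F$ is totally positive and $A$ has exponent $2$.

Becher proved \eqref{conj} when $K$ is $F(\sqrt d)$ with $d$ a sum of squares, $F(t)$, $F\ls t$, or
the function field of a weakly isotropic form \cite[Proposition~4.2, Theorem~4.3]{Becher}. Mandal,
Preeti and Soman \cite[Theorem~1.5]{MPS} proved it when $\pind(A)\le2$, when $\ind(A)\le4$, and when
$K/F$ is Galois and $\pind(A)\le 4$. A related Galois case is treated in \cite{MS}.

Here we show that the conjecture is false. It fails for the algebra
\[(-1,-1)\ox(x+1,y)\ox(x,z)\quad\text{over }\R(x)\ls y\ls z,\]
whose pythagorean index can be lowered from $8$ to $4$ (Theorem~\ref{first}). More generally, for
$s\le r\le 2s-1$ the index can drop from $2^r$ to $2^s$, over a pythagorean field with finitely many
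orderings (Theorem~\ref{main}). The conjecture also fails for finite extensions
(Theorem~\ref{six}).

The fields we use resemble a notion from the work of Astier and Unger on positive cones \cite{AU},
that of a \emph{real splitting field}, an ordered extension which lowers the index of an
algebra to at most $2$ while retaining a given ordering \cite[Section~8.1]{AU}. We need fields that
lower the index while retaining \emph{two} given orderings, because a quadratic form over $k\ls y$
has two residue forms. Such fields may exist for every pair of orderings although none exists for
some triple, and this is what produces the counterexamples. An idea we take from \cite{AU} is to express positivity
on an algebra with involution by the properness of a cone of symmetric elements. It suggests a
hermitian version of total positivity (Definition~\ref{hp}), which is strictly stronger than
Becher's notion. The extensions in Theorem~\ref{main} have this stronger property, so it does not
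repair the conjecture.

In the last section we use signatures of trace forms to prove \eqref{conj} for all totally positive
extensions when $\pind(A)\le4$ (Theorem~\ref{small}). This contains the three cases of \cite{MPS}
listed above. Thus the conjecture holds for all algebras of pythagorean index $2^r$ if and only if
$r\le2$.

\section{Preliminaries}

Background on quadratic forms, orderings and involutions can be found in \cite{Lam}, \cite{Prestel}
and \cite{BOI}. In this section we fix notation and collect known results.

All fields have characteristic $0$, ``real'' means formally real, and quadratic forms are
nonsingular. We write $X_F$ for the space of orderings of $F$ and $F_\py$ for its pythagorean
closure. A quadratic form is \emph{strongly anisotropic} if all its multiples are anisotropic. Over
a real pythagorean field this is the same as being anisotropic.

\begin{prop}[{\cite[Lemma~3.1, Corollary~3.3]{Becher}}]\label{tp}
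An extension $K/F$ of a real field is totally positive if and only if every strongly anisotropic
quadratic form over $F$ remains strongly anisotropic over $K$. The extension $F_\py/F$ is totally
positive.
\end{prop}

In particular, total positivity passes to towers and to subextensions, and every ordering extends to
a totally positive extension.

We write the Brauer group additively and call the class $(a,b)$ of a quaternion algebra a
\emph{symbol}. By Merkurjev's theorem \cite{Merkurjev}, every class of exponent $2$ is a sum of
symbols. For $\alpha\in\Br(F)$ we put $\pind(\alpha):=\ind(\alpha_{F_\py})$. If $M\supseteq F$ is
pythagorean, then $F_\py$ embeds in $M$ over $F$, so $\ind(\alpha_M)$ divides $\pind(\alpha)$. Hence
$\pind(\alpha_K)$ divides $\pind(\alpha)$ for every extension $K/F$.

\begin{thm}[{Marshall \cite[Theorem~4 and Corollary]{Marshall}}]\label{marshall}
A sum of symbols over a real field $F$ that splits over every real closure of $F$ splits over
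$F_\py$.
\end{thm}

The next statement gathers standard facts on Laurent series. Part (1) is Springer's theorem
\cite[Chapter~VI, \S1]{Lam}. For (2) see \cite[Chapter~VIII, Proposition~4.11]{Lam}, and for (3) see
\cite[Theorem~5.15]{JW}.

\begin{prop}\label{laurent} Let $L$ be a field.
\begin{enumerate}[$(1)$]
\item Every quadratic form over $L\ls t$ is isometric to $\vf_0\perp t\vf_1$ with $\vf_0,\vf_1$
defined over $L$. It is strongly anisotropic if and only if $\vf_0$ and $\vf_1$ are.
\item If $L$ is real and pythagorean, then so is $L\ls t$.
\item Let $\beta\in\Br(L)$ and let $u\in L^\times$ be a nonsquare. Over $L\ls t$, the class $\beta$
has index $\ind(\beta)$, and $\beta+(u,t)$ has index $2\ind(\beta_{L(\sqrt u)})$.
\end{enumerate}
\end{prop}

By (1), if $L'/L$ is totally positive, then so is $L'\ls t/L\ls t$. We call a field
$L\ls{t_1}\cdots\ls{t_n}$, with $n\ge0$, a \emph{Laurent extension} of $L$. Laurent extensions of
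real fields are totally positive.

\begin{lemma}\label{point}
Let $W$ be a smooth, geometrically integral $F$-variety and let $L/F$ be an extension with
$W(L)\neq\varnothing$. Then $F(W)$ embeds over $F$ in a Laurent extension of $L$.
\end{lemma}

\begin{proof}
We have $F(W)\subseteq L(W)$, and the completed local ring of $W_L$ at a rational point is
$L[[t_1,\dots,t_n]]$.
\end{proof}

For $\alpha\in\Br(F)$ and $d\ge1$, we denote by $\SB_d(\alpha)$ the variety of right ideals of
reduced dimension $d$ in some algebra of class $\alpha$ and degree greater than $d$. For a nonsquare
$u\in F^\times$, we denote by $\SB_d(\alpha,u)$ the Weil restriction to $F$ of
$\SB_d(\alpha_{F(\sqrt u)})$. Both varieties are smooth and geometrically integral. By
\cite[Proposition~1.17]{BOI}, for every extension $L/F$,
\begin{equation}\label{SB}
\begin{aligned}
\SB_d(\alpha)(L)\ne\varnothing&\iff \ind(\alpha_L)\mid d,\\
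\SB_d(\alpha,u)(L)\ne\varnothing&\iff \ind(\alpha_{L(\sqrt u)})\mid d.
\end{aligned}
\end{equation}

\section{A first counterexample}\label{sec:first}

This section uses only quadratic forms and already disproves the conjecture. Let $k:=\R(x)$, and put
\[e_1:=x+1,\qquad e_2:=x(x+1),\qquad e_3:=-x.\]
We consider the classes
\[\gamma:=(-1,-1)+(x+1,y)\ \text{ over }k\ls y,\qquad
\alpha:=\gamma+(x,z)\ \text{ over }k\ls y\ls z.\]

\begin{lemma}\label{pairs}\mbox{}
\begin{enumerate}[$(1)$]
\item A strongly anisotropic quadratic form over $k\ls y$ remains strongly anisotropic over
$k(\sqrt{e_i})\ls y$ for at least one $i\in\{1,2,3\}$.
\item For each $i$, the index of $\gamma$ over $k(\sqrt{e_i},\sqrt x)\ls y$ is at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the form as $\vf_0\perp y\vf_1$ with $\vf_0$ and $\vf_1$ strongly anisotropic over $k$.
Over $\R(x)$ every totally indefinite form is weakly isotropic, cf.\ \cite[Section~9]{Prestel}.
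Hence $\vf_0$ is definite at some ordering $P_0$, and $\vf_1$ is definite at some ordering $P_1$.

Since $e_1e_2e_3=-e_2^2$ and $e_1+e_3=1$, exactly one of $e_1,e_2,e_3$ is negative at any given
ordering. So some $e_i$ is positive at both $P_0$ and $P_1$. Both orderings extend to
$k(\sqrt{e_i})$, so $\vf_0$ and $\vf_1$ are strongly anisotropic over this field. Now apply
Proposition~\ref{laurent}(1).

(2) For $i=1,2$ the element $x+1$ becomes a square, and $\gamma$ becomes $(-1,-1)$. For $i=3$ the
element $-1$ becomes a square, and $\gamma$ becomes $(x+1,y)$.
\end{proof}

\begin{lemma}\label{eight}
We have $\pind(\alpha)=8$.
\end{lemma}

\begin{proof}
Each of $x$, $x+1$ and $x(x+1)$ is negative at some ordering of $k$, so none of them is a square in
$k_\py$. The field $E:=k_\py(\sqrt x,\sqrt{x+1})$ is real, since the orderings of $k$ with $x>0$
extend to it. Applying Proposition~\ref{laurent}(3) twice, we find that the index of $\alpha$ over
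the pythagorean field $k_\py\ls y\ls z$ is $4\ind((-1,-1)_E)=8$. As $\alpha$ is a sum of three
symbols, the result follows.
\end{proof}

\begin{thm}\label{first}
Let $F:=\R(x)\ls y\ls z$ and $K:=F(\SB_4(\alpha))$. Then $K/F$ is totally positive,
$\pind(\alpha)=8$, and $\ind(\alpha_K)\le 4$. In particular \eqref{conj} fails.
\end{thm}

\begin{proof}
Let $W$ be the variety $\SB_2(\gamma,x)$ over $k\ls y$, and let $k'$ be its function field. By
Lemma~\ref{pairs}(2) and \eqref{SB}, $W$ has a point over each field $k(\sqrt{e_i})\ls y$. By
Lemma~\ref{point}, $k'$ embeds in a Laurent extension of each of these three fields. Therefore
$k'/k\ls y$ is totally positive by Lemma~\ref{pairs}(1), and hence so is $k'\ls z/F$.

Since $W(k')\neq\varnothing$, the class $\gamma$ has index at most $2$ over $k'(\sqrt x)$. The
classes $\alpha$ and $\gamma$ agree over $k'\ls z(\sqrt x)$, so $\alpha$ has index at most $4$ over
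$k'\ls z$. By \eqref{SB} and Lemma~\ref{point}, $K$ embeds over $F$ in a Laurent extension of
$k'\ls z$. Thus $K/F$ is totally positive. The assertions on the index follow from
Lemma~\ref{eight} and \eqref{SB}.
\end{proof}

It will follow from Theorem~\ref{small} that $\pind(\alpha_K)$ is exactly $4$.

\section{Cones of hermitian squares under field extension}

We now set up the tools needed to iterate the construction above, keeping track of all involutions
instead of quadratic forms alone.

\subsection{Proper cones}

By an \emph{algebra with involution over $F$} we mean a finite-dimensional semisimple $F$-algebra
$C$ with an $F$-linear involution $\tau$. No condition is put on the centre. We denote by
$\Sigma(C,\tau)$ the set of all finite sums $\sum\tau(x_i)x_i$. It is the smallest subset of
$\Sym(C,\tau)$ that contains $1$ and satisfies the closure axioms (P2) and (P3) of
\cite[Definition~3.1]{AU}.

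\begin{defi}
We say that $\tau$ is \emph{proper} if $-1\notin\Sigma(C,\tau)$, and \emph{strongly anisotropic} if
$\sum\tau(x_i)x_i=0$ implies that all $x_i$ are zero. For an extension $L/F$, we say that $\tau$ has
one of these properties \emph{over $L$} if $\tau\ox\mathrm{id}$ has it on $C\ox_FL$.
\end{defi}

Parts (1) and (2) of the following lemma are variants of \cite[Proposition~3.5]{AU}.

\begin{lemma}\label{proper}
Let $(C,\tau)$ be an algebra with involution over $F$.
\begin{enumerate}[$(1)$]
\item If $\tau$ is not proper, then $\Sigma(C,\tau)=\Sym(C,\tau)$.
\item If $C$ is simple, then $\tau$ is proper if and only if it is strongly anisotropic.
\item In general, $\tau$ is proper if and only if some simple factor of $C$ is $\tau$-stable and
proper. It is strongly anisotropic if and only if all simple factors are $\tau$-stable and proper.
\item If $\tau$ is proper over $L$, then it is proper over every Laurent extension of $L$. It is
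then also proper over $F(W)$, for every smooth, geometrically integral $F$-variety $W$ with
$W(L)\ne\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Sigma:=\Sigma(C,\tau)$.

(1) If $-1\in\Sigma$, then $-b^2=\tau(b)(-1)b\in\Sigma$ for every symmetric $b$. Now use
$a=(\frac{a+1}2)^2-(\frac{a-1}2)^2$.

(2) A strongly anisotropic involution is clearly proper. If $\tau$ is not strongly anisotropic,
there is $x\neq0$ with $-\tau(x)x\in\Sigma$. For $a,b\in C$, adding $-\tau(xb)xb\in\Sigma$ to the
hermitian square of $xb+\tau(a)$ gives
\[axb+\tau(axb)+a\tau(a)\in\Sigma.\]
Since $C$ is simple, we can write $1=\sum_j a_jxb_j$. Let $c:=\sum_j a_j\tau(a_j)$ and
$q:=-(1+c)/2$. Taking $(a,b)=(a_j,b_jq)$ and summing over $j$, we obtain $-1=2q+c\in\Sigma$.

(3) If $\tau$ interchanges two simple factors, then $(1,-1)$ has hermitian square $-1$ in their
product. Both statements now follow from (2).

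(4) By (3), $C\ox_FL$ has a strongly anisotropic simple factor. It remains strongly anisotropic over
$L\ls t$, as one sees from the terms of lowest order in $t$. This proves the first statement, and
the second follows by Lemma~\ref{point}.
\end{proof}

Suppose that $C=M_n(D)$ and $\tau(X)=\Phi^{-1}\vt(X)^t\Phi$, where $\vt$ is an involution on $D$ and
$\Phi=\diag(d_1,\dots,d_n)$. Looking at the diagonal entries of $\tau(X)X$, we see that $\tau$ is
strongly anisotropic over $L$ if and only if the equation
\begin{equation}\label{herm}
\sum_{i=1}^n\sum_{\nu=1}^N\vt(x_{i\nu})\,d_i\,x_{i\nu}=0
\end{equation}
has only the zero solution in $D\ox_FL$, for every $N$. In particular, a quadratic form is strongly
anisotropic if and only if its adjoint involution is.

\begin{defi}\label{hp}
An extension $K/F$ of a real field is \emph{hermitian positive} if every proper algebra with
involution over $F$ is proper over $K$.
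\end{defi}

By Lemma~\ref{proper}(3) it is enough to test simple algebras. Hermitian positive extensions are
totally positive by Proposition~\ref{tp}. The converse is false: Mandal and Soman \cite{MS}, using an
example from \cite{LSU}, showed that a strongly anisotropic involution over $\mathbb{Q}\ls t$ can
become weakly isotropic over the totally positive extension $\R\ls t$.

\subsection{Residue algebras}

The following is a version of Larmour's Springer theorem for hermitian forms \cite{Larmour}. We give
a proof, because we need it after scalar extensions that may split the underlying division algebra.

\begin{prop}\label{residue}
Let $(C,\tau)$ be a simple, strongly anisotropic algebra with involution over $k\ls t$. There are
simple, strongly anisotropic algebras with involution $(C_0,\tau_0)$ and $(C_1,\tau_1)$ over $k$ with
the following property: if $\tau_0$ and $\tau_1$ are strongly anisotropic over an extension $L$ of
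$k$, then $\tau$ is strongly anisotropic over $L\ls t$.
\end{prop}

\begin{proof}
Write $C=M_n(D)$ with $D$ a division algebra. By \cite[Theorems~3.1 and~4.2]{BOI}, $\tau$ is adjoint
to a hermitian or skew-hermitian form with respect to an involution $\vt$ on $D$. This form is
anisotropic, so it has a diagonalization $\qf{d_1,\dots,d_n}$, and the criterion \eqref{herm}
applies.

The $t$-adic valuation extends uniquely to $D$, cf.\ \cite[Sections~12 and~13]{Reiner}. We normalize
this extension $w$ so that $w(D^\times)=\Z$. Then $w\circ\vt=w$. Let $\Delta$ be the valuation ring,
$\pi$ a uniformizer, and $\overline D:=\Delta/\pi\Delta$. After rescaling the basis vectors we may
assume that each $w(d_i)$ is $0$ or $1$.

For $j\in\{0,1\}$ let $I_j:=\{i\mid w(d_i)=j\}$. If $I_j$ is empty, take
$(C_j,\tau_j):=(k,\mathrm{id})$, which is strongly anisotropic because $k$ is real. Otherwise, choose
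$\delta_j$ among the $d_i$ with $i\in I_j$ and define the involution
$\vt_j(x):=\delta_j^{-1}\vt(x)\delta_j$. The elements $f_i:=\delta_j^{-1}d_i$, for $i\in I_j$, are
$\vt_j$-symmetric units of $\Delta$. Their residues define a diagonal hermitian form $h_j$ over
$(\overline D,\overline\vt_j)$, and we let $(C_j,\tau_j)$ be its adjoint algebra with involution.

We first check that $\tau_j$ is strongly anisotropic. If not, there are $x_{i\nu}\in\Delta$, with
$i\in I_j$ and not all in $\pi\Delta$, such that
\[\sum\vt_j(x_{i\nu})f_ix_{i\nu}\in\pi\Delta.\]
Multiplying all of them on the right by a unit, we may assume that $x_{i_0\nu_0}=1$. Put
$f:=f_{i_0}$, and let $g$ be minus the sum of the remaining terms. Then $f^{-1}g$ lies in
$1+\pi\Delta$ and is fixed by the involution $x\mapsto f^{-1}\vt_j(x)f$. The binomial series gives a
square root $c$ of $f^{-1}g$ that is also fixed by this involution. Hence $\vt_j(c)fc=fc^2=g$.
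Replacing $x_{i_0\nu_0}$ by $c$ yields a nonzero solution of \eqref{herm}, a contradiction.

Now let $L$ be as in the statement. Put $D_L:=D\ox_{k\ls t}L\ls t$ and
$\Delta_L:=\Delta\ox_{k[[t]]}L[[t]]$. The element $\pi$ normalizes $\Delta_L$, and
$\Delta_L/\pi\Delta_L=\overline D\ox_kL$. The sets $\pi^m\Delta_L$, for $m\in\Z$, have union $D_L$
and intersection $\{0\}$. For $x\in D_L\setminus\{0\}$, let $w(x)$ be the largest $m$ with
$x\in\pi^m\Delta_L$, and put $w(0):=\infty$. Then
\[w(xx')\ge w(x)+w(x'),\qquad w(x\pi^m)=w(x)+m,\qquad w(\vt(x))=w(x).\]

Suppose that \eqref{herm} has a nonzero solution in $D_L$. After multiplying all $x_{i\nu}$ on the
right by one power of $\pi$, the minimum of the numbers $2w(x_{i\nu})+w(d_i)$ is some $j\in\{0,1\}$.
By parity, it is attained only for indices $i\in I_j$. Multiply \eqref{herm} on the left by
$\delta_j^{-1}$. The terms with $i\notin I_j$ then lie in $\pi\Delta_L$. For $i\in I_j$ all
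$x_{i\nu}$ lie in $\Delta_L$, and at least one is not in $\pi\Delta_L$. Reducing modulo
$\pi\Delta_L$, we find that $\tau_j$ is not strongly anisotropic over $L$, contrary to the
hypothesis.
\end{proof}

\begin{cor}\label{lift}
If $k'/k$ is regular and hermitian positive, then $k'\ls t/k\ls t$ is hermitian positive.
\end{cor}

\begin{proof}
With notation as in Proposition~\ref{residue}, the algebras $C_j\ox_kk'$ are simple and proper. So
they are strongly anisotropic by Lemma~\ref{proper}(2), and the proposition applies with $L=k'$.
\end{proof}

\subsection{Intersections of henselian fields}\label{sec:inter}

The next construction is of the kind used by Br\"ocker \cite{Broecker} and Craven \cite{Craven} to
realize finite spaces of orderings. Let $k_0$ be a field and $t$ a variable. For $0\le j\le m$ put
$\widehat H_j:=k_0\ls{t-j}$, and let $H_j$ be the relative algebraic closure of $k_0(t)$ in
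$\widehat H_j$. We embed all $H_j$ over $k_0(t)$ in one algebraic closure of $k_0(t)$ and define
\[k:=H_0\cap\dots\cap H_m.\]
Thus $k$ comes with an embedding in each $\widehat H_j$.

\begin{prop}\label{inter}\mbox{}
\begin{enumerate}[$(1)$]
\item The map $k^\times/k^{\times2}\to\prod_j\widehat H_j^\times/\widehat H_j^{\times2}$ is
bijective. In particular, if $k_0$ is real and pythagorean with finitely many square classes, then
so is $k$.
\item If a simple algebra with involution $(C,\tau)$ over $k$ is proper, then it is proper over
some $\widehat H_j$.
\end{enumerate}
\end{prop}

\begin{proof}
By weak approximation $k_0(t)$, and hence $k$, is dense in $\prod_j\widehat H_j$.

(1) Surjectivity follows because square classes in $\widehat H_j$ are open. If $a\in k$ is a square
in every $\widehat H_j$, then both square roots of $a$ lie in every $H_j$, hence in $k$. The second
statement follows using Proposition~\ref{laurent}(2).

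(2) Suppose that $\tau$ is proper over no $\widehat H_j$. Let $b_1,\dots,b_n$ be a basis of
$\Sym(C,\tau)$ and put $b_0:=-(b_1+\dots+b_n)$. By Lemma~\ref{proper}(1), each $b_i$ is a sum of
hermitian squares over each $\widehat H_j$. By density, there are $s_i\in\Sigma(C,\tau)$ that are
arbitrarily close to $b_i$ in all $C\ox_k\widehat H_j$ simultaneously.

If they are close enough, then $s_0\neq0$, the elements $s_1,\dots,s_n$ form a basis, and
\[s_0+\lambda_1s_1+\dots+\lambda_ns_n=0\]
with each $\lambda_i\in k$ close to $1$ in every $\widehat H_j$. By (1) the $\lambda_i$ are squares
in $k$. So $\tau$ is not strongly anisotropic, which contradicts Lemma~\ref{proper}(2).
\end{proof}

\section{Lowering the pythagorean index}

Our main result is the following.

\begin{thm}\label{main}
Let $r$ and $s$ be integers with $1\le s\le r\le2s-1$. There exist a real pythagorean field $F$ with
finitely many square classes, a division algebra $D$ that is a tensor product of $r$ quaternion
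algebras over $F$, and a finitely generated regular extension $K/F$, such that:
\begin{enumerate}[$(1)$]
\item $K/F$ is hermitian positive. In particular $K/F$ is totally positive, and every anisotropic
quadratic form over $F$ remains anisotropic over $K$.
\item $\pind(D)=2^r$ and $\ind(D\ox_FK)=\pind(D\ox_FK)=2^s$.
\end{enumerate}
\end{thm}

The proof is by induction, for which we introduce some terminology.

\begin{defi}
Let $F$ be a real pythagorean field with finitely many square classes, and let $\alpha\in\Br(F)$. The
pair $(F,\alpha)$ has \emph{type $(r,s)$} if:
\begin{enumerate}[(T1)]
\item $\alpha$ is a sum of $r$ symbols and $\ind(\alpha)=2^r$;
\item $F(\SB_{2^s}(\alpha))/F$ is hermitian positive;
\item there is a real pythagorean extension $M/F$ with $\ind(\alpha_M)=2^s$.
\end{enumerate}
\end{defi}

\begin{prop}\label{step}
If there is a pair of type $(r,s)$ with $s\ge1$, then there is a pair of type $(r+2,s+1)$.
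\end{prop}

\begin{proof}
Let $(k_0,\beta_0)$ have type $(r,s)$. Write $\beta_0=\sum_{i=1}^r(a_i,b_i)$ and put $d:=2^s$. Let
$k$ be the field constructed from $k_0$ in Section~\ref{sec:inter}, with $m=2$. By
Proposition~\ref{inter}(1) we can choose elements of $k^\times$ with the following square classes:
\[
\begin{array}{c|ccc}
 &\widehat H_0&\widehat H_1&\widehat H_2\\ \hline
u&1&-1&-1\\
v&1&1&-1\\
a_i'&a_i&1&1\\
b_i'&b_i&1&1
\end{array}
\]
The class $\beta:=\sum_{i=1}^r(a_i',b_i')$ equals $\beta_0$ over $\widehat H_0$ and splits over
$\widehat H_1$ and $\widehat H_2$. We define
\[F:=k\ls y\ls z,\qquad \gamma:=\beta+(v,y),\qquad \alpha:=\gamma+(u,z).\]
The field $F$ is real and pythagorean with finitely many square classes. We show that $(F,\alpha)$
has type $(r+2,s+1)$.

\medskip
(T1): By the table, none of $u$, $v$, $uv$ is a square in $k$. Applying
Proposition~\ref{laurent}(3) twice gives $\ind(\alpha)=4\ind(\beta_{k(\sqrt u,\sqrt v)})$. The field
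$k(\sqrt u,\sqrt v)$ embeds in $\widehat H_0$, over which $\beta$ has index $2^r$. Since $\beta$ is a
sum of $r$ symbols, we get $\ind(\alpha)=2^{r+2}$.

\medskip
(T2): Let $k_0':=k_0(\SB_d(\beta_0))$, and put
\[M_0:=k_0'\ls t,\qquad M_1:=\widehat H_1,\qquad M_2:=\widehat H_2.\]
The extension $M_0/\widehat H_0$ is hermitian positive, by (T2) for $(k_0,\beta_0)$ and
Corollary~\ref{lift}. So by Proposition~\ref{inter}(2), every simple, proper algebra with involution
over $k$ is proper over some $M_j$.

To each pair of indices we attach an extension of $k$:
\begin{gather*}
L_{01}:=k(\SB_d(\beta))(\sqrt v),\qquad L_{02}:=k(\SB_d(\beta))(\sqrt{uv}),\\
L_{12}:=k(\SB_1(\beta)).
\end{gather*}
The variety $\SB_d(\beta)$ has points over all three $M_j$, and $\SB_1(\beta)$ has points over $M_1$
and $M_2$. Moreover $v$ is a square in $M_0$ and $M_1$, and $uv$ is a square in $M_0$ and $M_2$. By
Lemma~\ref{point}, each $L_{ij}$ therefore embeds over $k$ in a Laurent extension of $M_i$, and also
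in a Laurent extension of $M_j$.

\medskip
\emph{Claim 1: If a simple algebra with involution $(C,\tau)$ over $k$ is proper over $M_i$ or over
$M_j$, then it is strongly anisotropic over $L_{ij}$.}

By Lemma~\ref{proper}(4) it is proper over $L_{ij}$. The field $L_{ij}$ has degree at most $2$ over a
regular extension of $k$. So $C\ox_kL_{ij}$ is either simple, or a product of two simple factors that
are interchanged by a Galois automorphism commuting with $\tau$. Some factor is $\tau$-stable and
proper by Lemma~\ref{proper}(3), hence all factors are. This proves the claim.

\medskip
Let $W$ be the variety $\SB_d(\gamma,u)$ over $k\ls y$, and let $k'$ be its function field.

\medskip
\emph{Claim 2: The regular extension $k'/k\ls y$ is hermitian positive.}

We first observe that $W$ has a point over each $L_{ij}\ls y$. Indeed, $v$ is a square in
$L_{01}(\sqrt u)$ and in $L_{02}(\sqrt u)$. So in these two cases $\gamma$ equals $\beta$ over
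$L_{ij}\ls y(\sqrt u)$, and has index dividing $d$. Over $L_{12}\ls y$ we have $\gamma=(v,y)$, whose
index divides $2$ and hence $d$.

Now let $(C,\tau)$ be simple and proper over $k\ls y$, and let $(C_0,\tau_0)$ and $(C_1,\tau_1)$ be as
in Proposition~\ref{residue}. Each of them is proper over one of $M_0,M_1,M_2$. By Claim~1 there is a
pair $i<j$ such that both are strongly anisotropic over $L_{ij}$. Then $\tau$ is strongly anisotropic
over $L_{ij}\ls y$, and so it is proper over $k'$ by Lemma~\ref{proper}(4). This proves the claim.

\medskip
By Claim~2 and Corollary~\ref{lift}, $k'\ls z/F$ is hermitian positive. Over $k'\ls z(\sqrt u)$ the
class $\alpha$ equals $\gamma$, and has index dividing $d$ because $W(k')\ne\varnothing$. Hence
$\SB_{2d}(\alpha)$ has a point over $k'\ls z$, and (T2) follows from Lemma~\ref{proper}(4).

\medskip
(T3): Let $M'/k_0$ be real and pythagorean with $\ind((\beta_0)_{M'})=d$, and let $L$ be the
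pythagorean closure of $L_{01}$. By Lemma~\ref{point}, $L_{01}$ embeds over $k$ in a Laurent
extension $N_0$ of $M'\ls t$, and in a Laurent extension $N_1$ of $\widehat H_1$. Both are real and
pythagorean, so $L$ embeds in both.

The embedding in $N_1$ shows that $L$ is real and that $u$ is not a square in $L$. The embedding in
$N_0$ extends to $L(\sqrt u)$, so $d$ divides $\ind(\beta_{L(\sqrt u)})$. Equality holds since
$L\supseteq k(\SB_d(\beta))$. Over the real pythagorean field $M:=L\ls y\ls z$ we have
$\alpha=\beta+(u,z)$, because $v$ is a square in $L$. By Proposition~\ref{laurent}(3),
$\ind(\alpha_M)=2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n:=2s-r\ge1$. By Proposition~\ref{laurent}, the class $\sum_{i=1}^n(a_i,b_i)$ has index $2^n$
over the real pythagorean field $\R\ls{a_1}\ls{b_1}\cdots\ls{a_n}\ls{b_n}$. This pair has type
$(n,n)$: condition (T2) follows from Lemma~\ref{proper}(4), since the variety has a rational point,
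and (T3) holds with the field itself. Applying Proposition~\ref{step} $r-s$ times gives a pair
$(F,\alpha)$ of type $(r,s)$.

Let $D$ be the division algebra of class $\alpha$, and let $K:=F(\SB_{2^s}(\alpha))$. By (T1), $D$ is
a tensor product of $r$ quaternion algebras and $\pind(D)=2^r$. Statement (1) is (T2). By (T3) and
Lemma~\ref{point}, $K$ embeds in a Laurent extension of $M$, which is pythagorean and over which
$\alpha$ has index $2^s$. So $2^s$ divides $\pind(\alpha_K)$. Since $\ind(\alpha_K)$ divides $2^s$,
statement (2) follows.
\end{proof}

\section{A finite extension}

The extensions constructed so far are transcendental. To obtain a finite one, we glue the three
quadratic extensions of Lemma~\ref{pairs} into one field of degree $6$. We return to the notation
$k=\R(x)$, $e_i$, $\gamma$, $\alpha$ of Section~\ref{sec:first}.

Apply the construction of Section~\ref{sec:inter} to the base field $k$, with variable $y$ and $m=1$,
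and call the resulting field $k_1$. It contains $k(y)$ and carries two discrete valuations $w_0$ and
$w_1$, with completions $\widehat H_0=k\ls y$ and $\widehat H_1=k\ls{y-1}$. We regard $\gamma$ as a
class over $k_1$ and $\alpha$ as a class over $k_1\ls z$. Define
\begin{align*}
g_0&:=(T^2-e_1)(T^2-e_2)(T^2-e_3),\\
g_1&:=\bigl(T^3-(y-1)\bigr)\bigl((T-1)^3-(y-1)\bigr),\\
f&:=(1-y)^2g_0+y(2-y)g_1.
\end{align*}
Then $f\in k_1[T]$ is monic of degree $6$, with $f\equiv g_0\bmod y$ and $f\equiv g_1\bmod(y-1)^2$.

\begin{lemma}\label{local}
The algebra $k':=k_1[T]/(f)$ is a field. Its completions above $w_0$ are
$E_i:=k(\sqrt{e_i})\ls y$ for $i=1,2,3$, and its completions above $w_1$ are two cubic extensions
$E_4,E_5$ of $\widehat H_1$. Every ordering of $k'$ is compatible with one of these five valuations.
\end{lemma}

\begin{proof}
By Hensel's lemma, $f$ is a product of three irreducible quadratics over $\widehat H_0$, and they
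define $E_1,E_2,E_3$. Over $\widehat H_1$ it is a product of two monic cubics with residues $T^3$ and
$(T-1)^3$. Since $w_1(f(0))=w_1(f(1))=1$, these are Eisenstein polynomials in $T$ and $T-1$
respectively. The degree of a factor of $f$ over $k_1$ is thus divisible by $2$ and by $3$, so $f$ is
irreducible.

Suppose that an ordering $P$ of $k_1$ is compatible with neither $w_0$ nor $w_1$. Then there are
$a_0,a_1\in k_1$, positive at $P$, with $w_j(1+a_j)>0$. The form $\qf{1,a_0,a_1}$ is definite at $P$,
but isotropic over both $\widehat H_0$ and $\widehat H_1$. This contradicts
Proposition~\ref{inter}(2).

So an ordering of $k'$ restricts to an ordering compatible with some $w_j$. The convex hull in $k'$
of the valuation ring of $w_j$ then defines a compatible valuation of $k'$ that extends $w_j$.
\end{proof}

\begin{thm}\label{six}
Let $F:=k_1\ls z$ and $K:=k'\ls z$. Then $K/F$ is a totally positive extension of degree $6$,
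$\pind(\alpha_F)=8$, and $\pind(\alpha_K)\le4$.
\end{thm}

\begin{proof}
Let $\vf$ be a strongly anisotropic quadratic form over $k_1$. By Proposition~\ref{inter}(2) it is
strongly anisotropic over $\widehat H_0$ or over $\widehat H_1$. In the first case it remains so over
one of $E_1,E_2,E_3$, by Lemma~\ref{pairs}(1). In the second case it remains so over $E_4$, by
Springer's theorem on extensions of odd degree \cite[Chapter~VII, Theorem~2.7]{Lam}. Hence $k'/k_1$
is totally positive, and so is $K/F$.

The field $F$ embeds in $k\ls y\ls z$, and $\alpha$ is a sum of three symbols. So $\pind(\alpha_F)=8$
by Lemma~\ref{eight}.

By weak approximation, choose $a,b,c\in k'^\times$ with the following square classes:
\[
\begin{array}{c|cccc}
 &E_1&E_2&E_3&E_4,\,E_5\\ \hline
a&-1&-1&x+1&-1\\
b&-1&-1&y&-1\\
c&1&y&-1&1
\end{array}
\]
Let $P$ be an ordering of $k'$. By Lemma~\ref{local} it is compatible with the valuation of some
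$E_i$, so every element of $k'^\times$ that is a square in $E_i$ is positive at $P$. According to the
four columns of the table, the class $\gamma+(a,b)+(x,c)$ is equal over the real closure at $P$ to
\[(x+1,y),\qquad (x(x+1),y),\qquad(-x,-1),\qquad(x+1,y).\]
Each of these is split, because $e_i$ is a square in $E_i$ for $i\le3$, and $y$ is a square in $E_4$
and $E_5$. By Theorem~\ref{marshall}, $\gamma=(a,b)+(x,c)$ over $k'_\py$. Hence
$\alpha=(a,b)+(x,cz)$ over $K_\py$, and $\pind(\alpha_K)\le4$.
\end{proof}

\section{Algebras of small pythagorean index}

It remains to show that $8$ is the smallest pythagorean index for which the conjecture fails.

A \emph{finite fan} is a nonempty finite set $V\subseteq X_F$ that is closed under products of three
orderings, viewed as characters of $F^\times$. It is an affine space over $\Z/2\Z$, on which the sign
of each element of $F^\times$ is an affine function. We need the representation theorem of Becker and
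Br\"ocker \cite{BB}: a continuous map $g:X_F\to\Z$ is the total signature of a quadratic form if and
only if $\sum_{P\in V}g(P)\equiv0\bmod|V|$ for every finite fan $V$.

\begin{thm}\label{small}
Let $K/F$ be totally positive and let $A$ be a central simple $F$-algebra of exponent $2$. If
$\pind(A\ox_FK)\le2$, then $\pind(A)=\pind(A\ox_FK)$. Consequently, \eqref{conj} holds whenever
$\pind(A)\le4$.
\end{thm}

\begin{proof}
Let $U\subseteq X_F$ be the clopen set of orderings at whose real closure $A$ is not split, and let
$\chi_U$ be its characteristic function. If $U$ is empty, both pythagorean indices are $1$ by
Theorem~\ref{marshall}.

Assume that $U\neq\varnothing$. The extension $K_\py/F$ is totally positive by Proposition~\ref{tp},
so the orderings in $U$ extend to $K_\py$. Hence $A\ox_FK_\py$ is Brauer equivalent to a quaternion
division algebra. Let $\nu$ be its norm form.

\medskip
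\emph{Claim: If $m\ge1$ and $4m\chi_U$ is the total signature of a form over $F$, then it is the
total signature of a form of dimension $4m$.}

Choose $\psi=\qf{c_1,\dots,c_l}$ of minimal dimension with this total signature. If $\psi$ were
weakly isotropic, we could make it isotropic by multiplying the $c_i$ by nonzero sums of squares, and
then remove a hyperbolic plane. So $\psi$ is strongly anisotropic, and it is anisotropic over
$K_\py$. Over $K_\py$ it has the same total signature as $m\times\nu$. The Witt ring of $K_\py$ is
torsion free, so the two forms are Witt equivalent by Pfister's local-global principle. Thus
$l\le4m$, and equality holds because $U\ne\varnothing$. This proves the claim.

\medskip
Let $n:=\deg A$, which is even. The trace form $T_A(x):=\Trd_A(x^2)$ has signature $-n$ on $U$ and
$n$ outside $U$. So $(n\times\qf1)\perp-T_A$ has total signature $2n\chi_U$. By the claim, there are
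$c_1,\dots,c_{2n}\in F^\times$ such that $U$ is the set of orderings at which all $c_i$ are positive.

Let $V$ be a finite fan with $U\cap V\neq\varnothing$. By what we just showed, $U\cap V$ is an affine
subspace of $V$. Its codimension equals the degree of $\chi_U|_V$ as a polynomial function over
$\Z/2\Z$. This degree is at most $2$, since the class of $A$ is a sum of symbols. Therefore $|V|$
divides $4|U\cap V|$.

By the representation theorem and the claim, $4\chi_U$ is the total signature of a form
$\qf{a_1,a_2,a_3,a_4}$ over $F$. An ordering lies in $U$ if and only if $a_1,a_2,a_3$ have the same
sign there, that is, if and only if $(-a_1a_2,-a_1a_3)$ is not split over its real closure. By
Theorem~\ref{marshall}, $A$ is Brauer equivalent to this symbol over $F_\py$. Hence $\pind(A)=2$.

For the last statement, note that $\pind(A\ox_FK)$ divides $\pind(A)$. If $\pind(A)\le4$ and the two
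were different, we would have $\pind(A\ox_FK)\le2$, contradicting the first statement.
\end{proof}

Taking $s=r-1$ in Theorem~\ref{main}, we obtain:

\begin{cor}
Let $r\ge0$. Equality \eqref{conj} holds for all totally positive extensions and all algebras of
exponent $2$ and pythagorean index $2^r$ if and only if $r\le2$.
\end{cor}

\begin{remark}
Two questions are left open. We do not know whether the range in Theorem~\ref{main} is optimal, that
is, whether $\pind(A)\le\frac12\pind(A\ox_FK)^2$ for every totally positive $K/F$ and every $A$ of
exponent $2$ with $\pind(A)>1$. Theorem~\ref{small} proves this when $\pind(A\ox_FK)=2$. We also do
not know whether \eqref{conj} holds for Galois extensions when $\pind(A)\ge8$. The extension in
Theorem~\ref{six} is not Galois, since $E_1$, $E_2$ and $E_3$ are not isomorphic over
$\widehat H_0$.
\end{remark}

\end{document}
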